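# Mixing Time and Cutoff for the Exponentially Fading Memory Signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber and Sotnikov proved that the exponentially fading memory (EFM) signature of time-augmented Brownian motion is exponentially ergodic in Wasserstein distance. We prove ergodicity in total variation at every truncation level $N$, with the optimal rate, and show that the mixing time has exact order $N$ for all decay parameters. For the parameters $(2\lambda,\lambda,\dots,\lambda)$ we compute the mean relative entropy exactly and prove a total variation cutoff at time $N\log(d+1)/(2\lambda)$, where $d$ is the dimension of the Brownian motion.

## 1 Introduction

The EFM signature of Abi Jaber and Sotnikov (2025) summarizes the past of a signal by exponentially discounted iterated integrals. To learn from a single trajectory, one needs to know how far apart two observations must be to be nearly independent. For time-augmented Brownian motion with decay parameters $\lambda^0,\dots,\lambda^d$, their ergodic theorem (Theorem 5.3) gives
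$$\mathcal W_1(P_t(x,\cdot),\mu)\le M(\|x\|+M)\,e^{-t\min_{i\ge0}\lambda^i}.\tag{1.1}$$
This controls Lipschitz observables. Near independence is a statement in total variation, and there the answer depends on the truncation level. Later work extends the construction to matrix generators (Bloch et al., 2026) and studies linear relations between coordinates (Bourdon, Jourdain and Andrès, 2026).

Ornstein–Uhlenbeck processes on a fixed nilpotent group were studied by Baudoin, Hairer and Teichmann (2008) and Lust-Piquard (2010). The closest result to ours is due to Baudoin and Eldredge (2021, Section 4.3). With equal decay parameters and no time coordinate, they prove exponential Hellinger convergence in terms of the Carnot–Carathéodory distance. They rely on Baudoin and Bonnefont (2016), whose formula for the Fisher information of the heat kernel is the infinitesimal form of our entropy identity. We know of no earlier determination of the mixing time as the level grows. For finite nilpotent groups, Hermon, Huang and Salez (2026) show that, under a degree condition, the abelianization governs mixing. Here it does not.

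We strengthen (1.1) to a total variation bound with the optimal rate and show that its dependence on $N$ has the right order (Theorem 3.1). For the self-similar parameters we locate the mixing time and prove cutoff (Theorem 3.2). Two tools are borrowed. Lemma 3.5 is a variant of the elliptical potential lemma (Abbasi-Yadkori, Pál and Szepesvári, 2011). Bounding a volume by iterating moves and estimating a Jacobian follows Christ (1998).

**Outline.** Section 2 gives a motivating example. Section 3 states the results. Section 4 proves the upper bounds and Section 5 the lower bounds. Technical lemmas are proved in the appendices.

## 2 Motivating example

Take the parameters $(2\lambda,\lambda,\dots,\lambda)$. After a time change and a dilation, the EFM signature is the ordinary signature of $(s,B_s)$ on $[0,1]$. The past beyond lag $t$ becomes $[0,\epsilon]$, with $\epsilon=e^{-2\lambda t}$.

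The coordinates that are linear in $B$ span the moments $\int_0^1s^k\,dB_s$, $k<N$. Conditioning on $B|_{[0,\epsilon]}$ multiplies their covariance determinant by $(1-\epsilon)^{dN^2}$. These coordinates therefore detect $[0,\epsilon]$ only down to $\epsilon\approx N^{-2}$.

We will see that the whole level-$N$ signature detects it down to $\epsilon\approx(d+1)^{-N}$. In terms of mutual information this is a short scaling argument. However, large mutual information can be carried by a rare event. Excluding that possibility is the main work of the paper.

## 3 Setting and main results

**Notations.** Let $q=d+1$ and $\widehat W_t=(t,W_t)$, with letters $0,\dots,d$, where $0$ is time. For a word $w$, let $|w|$ be its length, $\mathrm{wt}(w)$ its length plus its number of zeros, and $\lambda^w$ the sum of the $\lambda^i>0$ over its letters. A word is *admissible* if its last letter is not $0$.

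The truncated tensor algebra $T^N$ has unit $\mathbf 1$ and carries the submultiplicative $\ell^1$ norm $\|\cdot\|$. For a linear form, $\|f\|_*=\max_w|f(w)|$. Euclidean norms are written $|\cdot|$ and $L^p$ norms $\|\cdot\|_p$. The automorphisms $\mathbf D_t$ and $\delta_r$ multiply $w$ by $e^{-\lambda^wt}$ and $r^{\mathrm{wt}(w)}$.

Constants $c,C$ do not depend on $N$. Asymptotics are as $N\to\infty$, and "w.h.p." means with probability $1-o(1)$.

### 3.1 Preliminaries

Let $G\subset T^N$ be the free nilpotent group and $\mathfrak g$ its Lie algebra. Put $\mathfrak h=\{X\in\mathfrak g:X^0=0\}$, $\mathfrak k=[\mathfrak g,\mathfrak g]$ and $D=\dim\mathfrak k\asymp q^N/N$. Write $[w]=[w_1,[w_2,\dots,w_n]]$. We use three standard facts (Reutenauer, 1993).

- **(F1)** For $y\in G$, $\|y^{-1}\|=\|y\|$ and $\mathrm{Ad}(y)[w]=y[w]y^{-1}=\sum_uy^u[uw]$.
- **(F2)** A Lie element $X$ of degree $n$ equals $\frac1n\sum_wX^w[w]$. Hence admissible brackets span $\mathfrak h$ and $\mathfrak k$. For a linear form $\ell$ on either space,
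$$|\ell|\le e^{CN}\|y\|^2\max_{w\text{ admissible}}|\ell(\mathrm{Ad}(y)[w])|.$$
- **(F3)** The coefficients of Lyndon words are global coordinates on $\mathfrak g$ and $G$. In these coordinates, translations and $\mathrm{Ad}(y)$ are unitriangular, and the brackets $[w]$ are integer vectors.

Volumes and densities refer to these coordinates. Densities are taken on the cosets $\{x^0=s\}$.

For $\kappa\in\mathbb R^q$, let $Y_{s,t}$ be the Stratonovich signature on $[s,t]$ of the path with increments $e^{\kappa^iu}d\widehat W^i_u$, and let $Y_t=Y_{0,t}$. More generally, allow any deterministic weights bounded in $L^1\cap L^2$. Induction on $|w|$ with the Burkholder–Davis–Gundy inequality gives, for $p\ge2$,
$$\Big\|\sup_t|Y^w_t|\Big\|_p\le\frac{(Cp)^{|w|/2}}{\sqrt{|w|!}},\qquad\text{hence}\qquad\|Z\|_p\le e^{Cp},\quad Z=\sup_{s\le t}\|Y_{s,t}\|.\tag{3.1}$$
In particular $\mathbb P(Z>e^N)\le Ce^{-cN^2}$.

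The level-$N$ EFM signature is the stationary Markov process
$$\mathbb X_t=\mathbf D_t(\mathbb X_0)\,\mathbb X_{0,t},\qquad\mathbb X_{0,t}=\mathbf D_tY_t\quad(\kappa^i=\lambda^i).$$
Let $P_t$ be its kernel and $\mu$ its stationary law. Its state space is $G_*=\{x\in G:x^0=1/\lambda^0\}$, which contains the EFM signature of every time-augmented past. Its $\beta$-mixing coefficient is the nonincreasing function
$$\beta_N(t)=\int\|P_t(x,\cdot)-\mu\|_{TV}\,\mu(dx).$$

### 3.2 Main results

**Theorem 3.1.** *Let $\lambda^0,\dots,\lambda^d>0$ be arbitrary and $\lambda_*=\min_{i\ge1}\lambda^i$.*

*(i) There is a constant $C$ such that, for all $N\ge1$, $t\ge0$ and $x\in G_*$,*
$$\|P_t(x,\cdot)-\mu\|_{TV}\le\|x\|\,e^{CN-\lambda_*t}.$$

*(ii) For every $\eta\in(0,1)$,*
$$\beta_N\Big((1-\eta)\frac{(d+2)\log(d+1)}{4(\lambda^0+\dots+\lambda^d)}\,N\Big)\longrightarrow1.$$

**Theorem 3.2 (Cutoff).** *Let $\lambda^0=2\lambda$ and $\lambda^1=\dots=\lambda^d=\lambda$. Let $Q_N\asymp q^N$ be the total weight of the Lyndon words $w\ne0$ of length at most $N$, and put*
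$$t_N=\frac{\log Q_N}{2\lambda}=\frac{N\log(d+1)}{2\lambda}+O(1).$$

*(i) For all $N\ge1$ and $t>0$,*
$$\int\mathrm{KL}(P_t(x,\cdot)\,\|\,\mu)\,\mu(dx)=-\frac{Q_N}2\log(1-e^{-2\lambda t}).$$

*(ii) For every $s\in\mathbb R$ and $\eta\in(0,1)$,*
$$\limsup_N\beta_N(t_N+s)\le\tfrac12e^{-\lambda s},\qquad\beta_N((1-\eta)t_N)\longrightarrow1.$$

**Remark 3.3.** The rate $\lambda_*$ is optimal. Level one contains a Gaussian coordinate with autocorrelation $e^{-\lambda_*t}$, and comparing its signs at times $0$ and $t$ gives $\beta_N(t)\ge e^{-\lambda_*t}/\pi$. Truncation is necessary: Theorem 3.1(ii) shows that the untruncated process has $\beta$-mixing coefficient $1$ at every lag.

The rate in (1.1) also improves to $\lambda_*$, in every $\mathcal W_p$ and without truncation. Indeed, two states $x,x'$ agree on the words $0\cdots0$, so $\|\mathbf D_t(x-x')\mathbb X_{0,t}\|\le e^{-\lambda_*t}\|x-x'\|\,\|\mathbb X_{0,t}\|$.

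We do not obtain the sharp constant for general parameters. The cutoff is proved for a typical initial state. For the worst state in a large ball we obtain only the order $N$.

### 3.3 Three tools

Here $\kappa$ ranges over a bounded set.

**Lemma 3.4 (Small balls).** *Let $\tau$ be uniform on $[0,1]$ and independent of $W$. Uniformly over linear forms $f$ on $T^N$, w.h.p. $|f(Y_\tau)|\ge e^{-N^{4/3}}\|f\|_*$.*

The proof is in Appendix A.

**Lemma 3.5 (Counting).** *Let $E$ be a Euclidean space and $(\mathcal F_k)$ a filtration. For $1\le k\le m$, let $\nu_k$ be an $\mathcal F_{k-1}$-measurable seminorm, $\mathsf q_k\ge0$ an $\mathcal F_k$-measurable quadratic form, and $A_k\in\mathcal F_k$. Call $k$ active on $A_k$. Assume that every $\mathcal F_{k-1}$-measurable $f\in E$ satisfies*
$$\mathbb P\big(A_k,\ \mathsf q_k(f)<\nu_k(f)^2\mid\mathcal F_{k-1}\big)\le\varepsilon.$$
*Fix $\theta,\Lambda>0$ and put $\Gamma_k=\theta|\cdot|^2+\sum_{i\le k}1_{A_i}\mathsf q_i$. Call $k$ regular if it is active and $\nu_k^2\le\Lambda\Gamma_{k-1}$ on $E$. The number of active indices that are not regular is at most*
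$$\frac{\log(\det\Gamma_m/\det\Gamma_0)}{\log(1+\Lambda)}+\mathcal B,$$
*where $\mathcal B$ is stochastically dominated by $\mathrm{Bin}(m,\varepsilon)$.*

*Proof.* Let $f_k$ maximize $\nu_k^2/\Gamma_{k-1}$, and let $\mathcal B$ count the active $k$ with $\mathsf q_k(f_k)<\nu_k(f_k)^2$. Every other active irregular $k$ has $\mathsf q_k(f_k)>\Lambda\Gamma_{k-1}(f_k)$. It therefore multiplies the determinant by at least $1+\Lambda$. ∎

The derivative of $Y_t$ with respect to $dW^i_s$, $s\le t$, is $\Xi^i_sY_t$, where $\Xi^i_s=e^{\kappa^is}\mathrm{Ad}(Y_s)i$.

**Lemma 3.6 (Malliavin matrix).** *The form $\Sigma(\ell)=\sum_{i\ge1}\int_0^1\ell(\Xi^i_s)^2ds$ on $\mathfrak h^*$ satisfies $\mathbb E\|\Sigma^{-1}\|_{op}^p\le e^{C_pN^2}$ for all $p,N\ge1$.*

The proof is in Appendix B. It follows that $Y_1$ has a bounded density (Nualart, 2006, Proposition 2.1.5). So does $Y_t$ for $t\ge1$, and for all $t>0$ if $\kappa=0$.

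## 4 Upper bounds

### 4.1 Proof of Theorem 3.1(i)

Take $\kappa^i=\lambda^i$. Let $\mathfrak h_k$ consist of the elements of $\mathfrak h$ with no word shorter than $k$. Write $\partial_X\varphi(y)=\frac d{d\theta}\varphi(e^{\theta X}y)|_{\theta=0}$, and let $a_k(s)$ be the best constant in
$$|\mathbb E\,\partial_X\varphi(Y_s)|\le a_k(s)\,\|X\|\,\|\varphi(Y_s)\|_2,\qquad X\in\mathfrak h_k,\ \varphi\in C_c^\infty(G).$$
Note that $a_k=0$ for $k>N$.

**Step 1. Waiting.** We have $Y_{u+s}=Y_u\mathbf D_{-u}Y'_s$, with $Y'$ an independent copy. Left translation of $Y_{u+s}$ in direction $R$ is left translation of $Y'_s$ in direction $\mathbb X_{0,u}^{-1}(\mathbf D_uR)\mathbb X_{0,u}$. Let $R\in\mathfrak h_k$ be $\mathcal F_u$-measurable. Conditioning on $\mathcal F_u$ and using (3.1) gives
$$|\mathbb E\,\partial_R\varphi(Y_{u+s})|\le Ca_k(s)\,\big(\mathbb E\|\mathbf D_uR\|^4\big)^{1/4}\,\|\varphi(Y_{u+s})\|_2.\tag{4.1}$$
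Every word occurring in $\mathfrak h$ contains a nonzero letter. Hence
$$a_k(s+u)\le Ce^{-ku\min_i\lambda^i}a_k(s),\qquad a_1(s+u)\le Ce^{-\lambda_*u}a_1(s).\tag{4.2}$$

**Step 2. Doubling the level.** Let $\pi$ be the truncation at level $K=\min(2k,N)$, and let $\Sigma$ be the matrix of Lemma 3.6 at that level. For $X\in\mathfrak h_k$ put $h^i_v=\langle\Sigma^{-1}\pi X,\pi\Xi^i_v\rangle$, $v\in[0,1]$. Then
$$\sum_i\int_0^1h^i_v\Xi^i_v\,dv=X+R,\qquad\pi R=0,$$
so $R\in\mathfrak h_{2k}$. The Malliavin derivative of $\Xi^i_v$ is $[\Xi^j_u,\Xi^i_v]1_{u\le v}$. By Lemma 3.6 and (3.1), the $\mathbb D^{1,2}$ norm of $h$ and the $L^4$ norm of $\|R\|$ are at most $e^{Ck^2}\|X\|$.

Let $\nabla^*$ be the Skorokhod integral, which satisfies $\|\nabla^*h\|_2\le\|h\|_{\mathbb D^{1,2}}$. Integration by parts gives
$$\mathbb E\,\partial_X\varphi(Y_{1+s})=\mathbb E[\varphi(Y_{1+s})\nabla^*h]-\mathbb E\,\partial_R\varphi(Y_{1+s}).$$
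By (4.1), $a_k(1+s)\le e^{Ck^2}(1+a_{2k}(s))$.

Set $s_k=0$ for $k>N$ and $s_k=s_{2k}+1+C'k$ otherwise, with $C'$ large. Downward induction with (4.2) gives $a_k(s_k)\le1$. Summing over $k=1,2,4,\dots$ gives $s_1\le CN$. Therefore $a_1(t)\le e^{CN-\lambda_*t}$ for $t\ge s_1$.

**Step 3. Finite perturbations.** For $x\in G_*$, let $x_\theta$ be obtained by multiplying every nonzero letter by $\theta\in[0,1]$. Then $x_1=x$, the point $x_0$ does not depend on $x$, and $x_\theta^{-1}\dot x_\theta\in\mathfrak h$. The shuffle identity gives
$$\sum_{|u|=j,\ |v|=n-j}|x^ux^v|\le\binom nj\sum_{|w|=n}|x^w|,$$
so $\|x_\theta^{-1}\dot x_\theta\|\le N2^N\|x\|$. Since $P_t(x,\cdot)$ is the law of $\mathbf D_t(xY_t)$, integration in $\theta$ yields
$$\|P_t(x,\cdot)-P_t(x_0,\cdot)\|_{TV}\le N2^N\|x\|\,a_1(t).$$
Averaging over $x\sim\mu$ gives the same bound for $\mu$, with a constant in place of $\|x\|$. The triangle inequality concludes for $t\ge s_1$. For $t<s_1$ the claim is trivial, because $\|x\|\ge1$. ∎

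### 4.2 The entropy identity

Take the parameters of Theorem 3.2 and $\kappa=0$. The time change $s=e^{2\lambda(u-t)}/(2\lambda)$ shows that $\mu$ is the law of $Y_{1/(2\lambda)}$ and that $\mathbb X_{0,t}$ has the law of $Y_{(1-e^{-2\lambda t})/(2\lambda)}$.

Let $H$ denote differential entropy. It is finite here, since the densities are bounded and have second moments. As $Y_s$ has the law of $\delta_{\sqrt s}Y_1$, we have $H(Y_s)=H(Y_1)+\frac{Q_N}2\log s$.

Left translations preserve volume, so $H(P_t(x,\cdot))=H(\mathbb X_{0,t})$ for every $x$. The mean relative entropy is thus $H(\mu)-H(\mathbb X_{0,t})$, which proves Theorem 3.2(i). Pinsker's inequality gives the first claim of (ii). ∎

## 5 Lower bounds

If the process has partly mixed, we can insert many random factors into the signature without changing its law. That law must then occupy more volume than a covering argument allows.

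### 5.1 Two geometric lemmas

Put
$$\omega=\frac{d+2}{d+1},\qquad\sigma_*=\frac\omega4\log q.$$
Call a word *typical* if, in each of its factors $u$, every letter occurs $|u|/q\pm N^{2/3}$ times. A typical word has weight $\omega|w|+O(N^{2/3})$. By Hoeffding's inequality, only $o(D)$ words of length at most $N$ are atypical or shorter than $N-\sqrt N$.

**Lemma 5.1 (Covering).** *Let all $\kappa^i\le0$ and $1\le T\le N^2$. There is a set $A\subset\mathbb R^D$ with $\log|A|\le-(\sigma_*-o(1))DN^2$ that w.h.p. contains the vector of Lyndon coordinates of $Y_T$ of length at least $2$.*

Let $B_r=\{x\in G:\|\delta_{1/r}x\|\le2\}$. Then $B_r^{-1}=B_r$ and $B_rB_r\subset B_{3r}$.

**Lemma 5.2 (Small Følner sets).** *For $N\ge2$ there is a compact $F\subset B_{N^C}$ of positive volume with $|F\xi\setminus F|\le|F|/N$ for all $\xi\in B_1$.*

The proofs are in Appendices C and D.

### 5.2 Moves that preserve the law

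Reversing words turns $\mathbb X_{0,t}$ into $Y_t$ and $\mathbb X_t$ into $Y_\infty$, with $\kappa^i=-\lambda^i$. Let $p$ and $\bar p$ be the densities of $Y_t$ and $Y_\infty$. With $g\sim Y_\infty$ and $\Delta=\mathbf D_t$,
$$1-\beta_N(t)=\mathbb E\int\min\big(\bar p(z),\,p(z\Delta g^{-1})\big)dz.$$
For the parameters of Theorem 3.2 we use the equivalent description with $\kappa=0$ and $\epsilon=e^{-2\lambda t}$. There $p,\bar p$ are the densities of $Y_{1-\epsilon},Y_1$, while $g\sim Y_1$ and $\Delta=\delta_{\sqrt\epsilon}$. In both cases $\Delta$ multiplies each word $w$ by a number $\Delta^w\le1$, and $\Delta^w\ge e^{-CN^2}$ when $t=O(N)$.

Let $g'$ be a conditionally independent copy of $g$ given its first level. A *proposal* is a copy of
$$\xi=\Delta(gg'^{-1}).$$
Its law is invariant under inversion, and **its first level vanishes**.

Suppose $\beta_N(t)\le1-c_0$. Put $\chi(z,g)=\min(1,p(z\Delta g^{-1})/\bar p(z))$. The substitution $x=z\Delta g^{-1}$ and the Cauchy–Schwarz inequality give
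$$\mathbb E\int\min(p(x),p(x\xi))\,dx\ge\int\bar p(z)\,\mathbb E[\chi(z,g)\chi(z,g')]\,dz\ge c_0^2.\tag{5.1}$$
A *Metropolis step* replaces $x$ by $x\xi$ with probability $\min(1,p(x\xi)/p(x))$. It preserves $p$, and by (5.1) it is accepted with probability at least $c_0^2$. Left convolution contracts total variation. So when $\kappa=0$, the same holds with $p$ replaced by the density of $Y_s$, for any $s\ge1$.

### 5.3 A volume inequality

Consider a sequence of *states* in $G$, built by right multiplications. There are $n\asymp q^N\sqrt N$ *steps*. At step $k$, a fresh proposal is drawn and is accepted or rejected by a rule that does not look into the future. Other factors may be inserted between steps. These factors and the initial state are independent of the proposals. We assume that $t=O(N)$ and that w.h.p. all states have norm at most $e^N$.

Let $M=\lceil e^{3N^{4/3}}\rceil$. For each $i\ge1$, consider the functions $h(s)=e^{-\kappa^is}\phi(s)$, where $\phi$ is a step function on $[0,1]$ with mesh $1/M$ and integral zero. Fix an orthonormal basis of this space.

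Let $W$ be the Brownian motion driving $g$ at step $k$. The corresponding integrals $\int h\,dW^i$ are the *variables* of that step. They are independent standard Gaussians. They are independent of the first level of $g$, hence of $g'$. The element $g$ is a polynomial of degree at most $N$ in them.

If $y_k$ is the state before step $k$, the *column* of such a variable is
$$\mathrm{Ad}(y_k)\,\Delta\int_0^1\phi(s)\,\mathrm{Ad}(Y_s)i\,ds\in\mathfrak k.$$
For $\ell\in\mathfrak k^*$, let $\Gamma(\ell)$ be the sum of $\ell(\text{column})^2$ over all columns of accepted steps. Below, $w$ is admissible and $2\le|w|\le N$.

**Proposition 5.3.**

*(a) One can mark accepted steps as regular, without looking into the future, so that w.h.p. the following holds. All but $o(n)$ accepted steps are regular, and every regular step $k$ satisfies, for all $\ell$ and $w$,*
$$|\ell(\mathrm{Ad}(y_k)[w])|\le e^{o(N^2)}(\Delta^w)^{-1}\Gamma(\ell)^{1/2},\qquad|\ell|\le e^{CN^2}\Gamma(\ell)^{1/2}.$$

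*(b) Suppose the final state has the law of $Y_T$ in Lemma 5.1. Let $\sigma$ be a constant. Suppose that, with probability bounded away from zero along a subsequence, there are a regular step and a state $y$ such that*
$$|\ell(\mathrm{Ad}(y)[w])|\le e^{\sigma N^2}\Gamma(\ell)^{1/2}$$
*for all $\ell$ and all typical $w$ with $|w|\ge N-\sqrt N$. Then $\sigma\ge\sigma_*$.*

*Proof.* **(a)** Apply Lemma 3.5 on $\mathfrak k^*$, with the accepted steps as active indices. Take $\Lambda=e^N$ and $\theta=e^{-C_0N^2}$. Let $\mathsf q_k$ be the sum of squares over the columns of step $k$, and let
$$\nu_k(\ell)=e^{-3N^{4/3}}\max_w\Delta^w|\ell(\mathrm{Ad}(y_k)[w])|.$$

To check the hypothesis, let $i$ be the last letter of a maximizing word. Put $f(u)=\Delta^{ui}\ell(\mathrm{Ad}(y_k)[ui])$ for nonempty $u$, and $f(\mathbf 1)=0$. By (F1), $\ell$ takes the value $\int\phi(s)f(Y_s)ds$ on the column associated with $\phi$.

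Choose $\phi=M(1_I-1_{[0,1/M]})$, where $I$ is the grid interval containing an independent uniform $\tau$. By (3.1) and scaling, this value differs from $f(Y_\tau)$ by at most $CM^{-1/2}\|f\|_*$ in $L^2$. Also $\int h^2\le CM$. Lemma 3.4 and the Cauchy–Schwarz inequality give w.h.p. $\mathsf q_k(\ell)\ge e^{-6N^{4/3}}\|f\|_*^2=\nu_k(\ell)^2$. So the hypothesis holds with $\varepsilon=o(1)$.

W.h.p. all columns have norm at most $e^{CN}$. The number of irregular accepted steps is then $O(DN)+o(n)=o(n)$.

A regular step satisfies the first inequality with $\Gamma+\theta|\cdot|^2$ in place of $\Gamma$. By (F2) it satisfies the second in the same form, with $C$ independent of $C_0$. For $C_0>2C$, the term $\theta|\cdot|^2$ can be absorbed.

**(b)** Choose a basis of $\mathfrak k$ made of admissible brackets, using as many long typical words as possible. At most $o(D)$ other words are needed, and for these the second bound in (a) applies. The basis is integral and $\det\mathrm{Ad}(y)=1$. So, in Lyndon coordinates,
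$$\det\Gamma\ge e^{-2(\sigma+o(1))DN^2}.$$
There are at most $ndM$ columns, and $(ndM)^D=e^{o(DN^2)}$. By the Cauchy–Binet formula, some $D$ columns have determinant at least $\mathcal J=e^{-(\sigma+o(1))DN^2}$ in absolute value.

Now fix a set of accepted steps and $D$ of their variables. The product defined by this choice is a polynomial of degree at most $N$ in those variables, which are independent of its other ingredients. Its derivatives, translated to the identity from the right, are the columns. By (F3), the Jacobian of its Lyndon coordinates of length at least $2$ is their determinant.

By Bézout's theorem, each point has at most $N^D$ nondegenerate preimages. The Gaussian density is at most $1$. By the area formula, the probability that these coordinates lie in $A$ while the Jacobian is at least $\mathcal J$ is at most $N^D|A|/\mathcal J$. Summing over the choices,
$$c\le2^n(ndM)^DN^D|A|/\mathcal J\le e^{(\sigma-\sigma_*+o(1))DN^2},$$
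because $n=O(DN^{3/2})$. Hence $\sigma\ge\sigma_*$. ∎

### 5.4 Proof of Theorem 3.1(ii)

The time in the statement is $t=(1-\eta)\sigma_*N/\bar\lambda$, where $\bar\lambda=\sum_i\lambda^i/q$. Suppose $\beta_N(t)\le1-c_0$ along a subsequence.

Run $n$ Metropolis steps from $Y_t$. Every state has the law of $Y_t$, so by (3.1) w.h.p. all have norm at most $e^N$. With probability at least $c_0^2/2$, at least $c_0^2n/2$ steps are accepted. Outside an event of probability $o(1)$, one of them is regular.

For typical $w$ we have $(\Delta^w)^{-1}=e^{\lambda^wt}\le e^{((1-\eta)\sigma_*+o(1))N^2}$. This contradicts Proposition 5.3(b). ∎

### 5.5 Proof of the cutoff

For the parameters of Theorem 3.2, the preceding argument reaches only $t_N/2$. To reach $t_N$, we interleave the steps with Brownian increments at several scales.

Take $\kappa=0$ and $\eta=1/k$ with an integer $k\ge2$. Put $L=2k^2$, $J=(1-\eta)L$, $a=\lfloor N/L\rfloor$ and $b=e^{N^{2/3}}$. For $1\le j\le J$ put
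$$m_j=N^3q^{ja},\qquad T_j=q^{-ja}b^{-j},\qquad\epsilon=T_{J+1}=T_J/b.$$
The time defined by $e^{-2\lambda t}=\epsilon$ is $t=(1-\eta+o(1))t_N$. Since $\beta_N$ is monotone and $k$ is arbitrary, it suffices to prove $\beta_N(t)\to1$. Suppose instead that $\beta_N(t)\le1-c_0$ along a subsequence.

**Step 1. The construction.** Start from $Y_1$. A *gap* of stage $j$ multiplies the state by the next increment of the Brownian signature, over a duration $\tau T_j$. Each gap has its own independent uniform $\tau\in[0,1]$. Define *blocks* recursively:

- A block of stage $J$ is a gap of stage $J$ followed by a *run* of $\lceil q^N\sqrt N/m_J\rceil$ steps.
- A block of stage $j<J$ is a gap of stage $j$ followed by $q^a$ blocks of stage $j+1$.

Perform $m_1$ blocks of stage $1$, so that there are $m_j$ blocks of stage $j$. The gaps have total length at most $2N^3/b<1$. Finish with one more Brownian increment, up to time $2$.

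Let $F'=\delta_{N\sqrt\epsilon}F$. At the start of each run, draw $u$ uniformly in $F'$. Each step proposes $(x,u)\mapsto(x\xi,u\xi)$. Accept if $u\xi\in F'$ and the Metropolis rule accepts $x\xi$, for the density of $Y_s$ at the current time $s$.

These steps preserve the product of the law of $Y_s$ and the uniform law on $F'$. Hence, given the durations, every state has the law of $Y_s$ at its own time. W.h.p. all states have norm at most $e^N$, and the final state has the law of $Y_2$.

W.h.p. a given proposal lies in $B_{N\sqrt\epsilon}$. By Lemma 5.2 and (5.1), each step is accepted with probability at least $c_0^2-o(1)$. So with probability at least $c_0^2/3$, at least $c_0^2n/2$ steps are accepted.

**Step 2. Blocks stay confined.** We claim that w.h.p., in every block of stage $j$ with initial state $y$ and initial gap $\zeta$, each state $y'$ after that gap satisfies
$$(y\zeta)^{-1}y'\in B_{b^{-1/3}\sqrt{T_j}}.\tag{5.2}$$

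Let $r=N^{C'}\sqrt{T_j/b}$, with $C'$ large. The other gaps of the block have total length at most $2T_j/b$. By (3.1) with $p=N^2$, scaling and a union bound, w.h.p. all Brownian increments of at most this duration lie in $B_r$.

The block contains $m=q^{(J-j)a}$ runs. Each run, complete or not, multiplies the state by some $\mathbf 1+v\in F'^{-1}F'\subset B_{N^C\sqrt\epsilon}$. Since $v$ has no first level,
$$\|\delta_{1/r}v\|\le N^{2C}\epsilon/r^2\le1/m.$$
Expand $(y\zeta)^{-1}y'$ in these $v$ and merge adjacent gaps by Chen's identity. Its image under $\delta_{1/r}$ has norm at most $2(1+2/m)^m\le2e^2$. It therefore lies in $B_{15r}$, which proves (5.2).

**Step 3. Regular blocks.** Regard steps as blocks of stage $J+1$, with regularity given by Proposition 5.3. We define regularity for $j=J,\dots,1$ through Lemma 3.5, with $E=(T^{ja})^*$, $\theta=e^{-N^3}$ and $\Lambda=e^N$.

A block of stage $j$ is active if it contains a regular block of stage $j+1$ whose initial state $y'$ satisfies (5.2). For the first such $y'$, and with $i_0=N^{3/4}$, put
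$$\mathsf q(f)=\sum_{|u|\le i_0}f(y'u)^2,\qquad\nu(f)=\tfrac14e^{-N^{4/3}}\max_uT_j^{\mathrm{wt}(u)/2}|f(yu)|.$$

To check the hypothesis, put $\tilde f=f(y\,\delta_{\sqrt{T_j}}\,\cdot)$. Write $\zeta=\delta_{\sqrt{T_j}}Y_\tau$ and $y'=y\,\delta_{\sqrt{T_j}}(Y_\tau z)$, so that $z\in B_{b^{-1/3}}$. Conditionally on the past, w.h.p. $|\tilde f(Y_\tau)|\ge e^{-N^{4/3}}\|\tilde f\|_*$ and $\|Y_\tau\|\le e^N$. Now expand
$$\tilde f(Y_\tau)=\sum_u(z^{-1})^u\,\tilde f(Y_\tau zu).$$
The terms with $|u|>i_0$ contribute at most $2e^Nb^{-i_0/3}\|\tilde f\|_*\le\frac12e^{-N^{4/3}}\|\tilde f\|_*$. The others contribute at most $2\mathsf q(f)^{1/2}$. Thus $\mathsf q(f)\ge\nu(f)^2$, and the hypothesis holds with $\varepsilon=o(1)$.

W.h.p. the number of active irregular blocks of stage $j$ is therefore $O(q^{ja}N^2)+o(m_j)=o(m_j)$. Blocks of one stage contain equally many steps, so only $o(n)$ steps lie in an active irregular block.

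Hence, with probability at least $c_0^2/4$, some regular step lies in no such block. By (5.2), its blocks of stages $J,\dots,1$ are successively active, and so regular. In particular, a regular block of stage $1$ exists.

**Step 4. Propagating the estimate.** Put $k_j=N-ja$ for $0\le j\le J$, and $k_{J+1}=0$. Number the letters of $w$ from the right. Give a letter $i$ in a position in $(k_j,k_{j-1}]$ the cost $T_j^{-\mathrm{wt}(i)/2}$, and let $\Theta(w)$ be the product of the costs.

We claim the following for $j=J+1,\dots,1$. Let $\Gamma(\ell)\le1$, and let $y$ be the initial state of a regular block of stage $j$. Then
$$|\ell(\mathrm{Ad}(y)[w])|\le e^{o(N^2)}\Theta(w)\qquad\text{for }k_j\le|w|\le k_{j-1}+i_0.\tag{5.3}$$
Adding $i_0$ letters, or changing their costs, changes $\Theta$ by a factor $e^{O(Ni_0)}=e^{o(N^2)}$. So the case $j=J+1$ is Proposition 5.3(a).

Assume (5.3) for $j+1$. For admissible $v$ of length $k_j$, define $f_v\in(T^{ja})^*$ by $f_v(u)=\ell([uv])$. By (F1), $f_v(y'u)=\ell(\mathrm{Ad}(y')[uv])$. The induction hypothesis gives $\mathsf q(f_v)\le e^{o(N^2)}\Theta(v)^2$ for every active block of stage $j$.

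There are at most $e^{CN}$ such blocks, and $\theta|f_v|^2\le1$ because $|\ell|\le e^{CN^2}$. Regularity of a block with initial state $y$ therefore gives
$$|\ell(\mathrm{Ad}(y)[uv])|\le e^{o(N^2)}\,T_j^{-\mathrm{wt}(u)/2}\,\Theta(v)\qquad\text{for all }u.$$
This is (5.3) for $j$.

**Step 5. Conclusion.** Apply (5.3) with $j=1$. For typical $w$,
$$\log\Theta(w)\le\frac{\omega\log q}2\Big((N-Ja)Ja+\sum_{j=1}^Jja^2\Big)+o(N^2)=\sigma_*\Big(1-\eta^2+\frac{1-\eta}L\Big)N^2+o(N^2).$$
Since $1/L=\eta^2/2$, this contradicts Proposition 5.3(b). ∎

## Appendix A. Proof of Lemma 3.4

We use three classical inequalities.

- **Markov:** a polynomial of degree $n$ on an interval $I$ satisfies $\sup|P'|\le2n^2|I|^{-1}\sup|P|$. By duality, this holds for Hilbert-valued polynomials.
- **Remez:** $|\{s\in[0,1]:|P(s)|\le\theta\sup_{[0,1]}|P|\}|\le4\theta^{1/n}$.
- **Carbery and Wright (2001):** a nonzero Wiener polynomial $F$ of degree at most $N$ satisfies $\mathbb P(|F|\le\theta\|F\|_2)\le CN\theta^{1/N}$.

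Let $\|f\|_*=1$, $n=\lceil N^{5/4}\rceil$ and $\varepsilon=N^{-n/5}$. Put $F^u_s=f(Y_su)$ and $m_u(s)=\mathbb E(F^u_s)^2$. Itô's formula gives
$$dF^u=A^u\,ds+\sum_{i\ge1}e^{\kappa^is}F^{iu}dW^i,\qquad A^u=e^{\kappa^0s}F^{0u}+\tfrac12\sum_{i\ge1}e^{2\kappa^is}F^{iiu}.$$

Consider $m_u(t)$ and, for fixed $s\le1$, the $L^2$-valued function $t\mapsto\mathbb E[F^u_t|\mathcal F_s]$ on $t\ge s$. The first two moments of the signature solve linear equations with exponential coefficients that raise the degree. Their Picard series stop after $2N$ iterations. So both functions extend to entire functions bounded by $e^{CN(1+|t|)}$. By Cauchy's estimate on the circle of radius $N^{1/4}$, both are within $\varepsilon$ of their Taylor polynomials of degree $n$, in $C^1[0,1]$.

Let $S_u(t)=\sup_{s\le t}\|F^u_s\|_2$ and $h=1/(4N)$. For $t\in[\frac12,1]$ and $s\le t-h$, Markov's inequality gives
$$\|A^u_s\|_2\le N^C(S_u(t)+\varepsilon),\qquad|m_u'(s)|\le N^C(S_u(t)^2+\varepsilon).$$
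Since $m_u'=2\mathbb E[F^uA^u]+\sum_{i\ge1}e^{2\kappa^is}m_{iu}$, we get $S_{iu}(t-h)\le N^C(S_u(t)+\sqrt\varepsilon)$ for $i\ge1$. Using this twice, together with the formula for $A^u$, gives for every letter $i$, including $0$,
$$S_{iu}(t-2h)\le N^C(S_u(t)+\sqrt\varepsilon).$$

Iterate along a word with $|f(u)|=1$, noting that $F^u_0=f(u)$. This yields $\sup_{s\le1}\mathbb Ef(Y_s)^2\ge N^{-CN}$. By the Remez inequality for the Taylor polynomial, $\mathbb Ef(Y_s)^2\ge\varepsilon$ outside a set of $s$ of measure $O(N^{-1/5})$. As $\log(1/\varepsilon)=o(N^{4/3})$, the Carbery–Wright inequality concludes. ∎

## Appendix B. Proof of Lemma 3.6

Split $[0,1]$ into $M\ge e^N$ equal intervals. Let $\mathsf q_k$ be the contribution of the $k$-th interval to $\Sigma$, and let $s_0$ be its left endpoint. Call $k$ active if $\|Y_{s_0}\|\le M$.

Up to a factor bounded above and below, $\ell(\Xi^i_{s_0+s/M})$ equals $f_i(Y'_s)$. Here $Y'$ is independent of the past and has parameter $\kappa/M$, and
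$$|f_i(u)|\ge(CM)^{-N}|\ell(\mathrm{Ad}(Y_{s_0})[ui])|.$$
By (F2), $\max_i\|f_i\|_*\ge M^{-CN}|\ell|$ for active $k$.

Apply Lemma 3.4 at level $\max(N,N_0)$, with $N_0$ a large constant. With conditional probability at least $\frac12$, we have $|f_i(Y'_s)|\ge e^{-CN^{4/3}}\|f_i\|_*$ on half of $[0,1]$. So Lemma 3.5 applies with $\varepsilon=\frac12$, $\Lambda=1$, $\theta=M^{-C_1N}$ and $\nu_k^2=2\theta|\cdot|^2$.

On $\{Z\le M\}$ all indices are active. The determinant term is then at most $Cq^NN\log M$, which is at most $M/4$ once $M\ge e^{C_2N}$. A regular index gives $\Sigma\ge\theta|\cdot|^2$. By Hoeffding's inequality and (3.1), for such $M$ and any $r\ge2$,
$$\mathbb P\big(\|\Sigma^{-1}\|_{op}>M^{C_1N}\big)\le e^{-M/8}+e^{Cr^2}M^{-r}.$$
Take $r=2C_1Np+2$ and sum over $M$. ∎

## Appendix C. Proof of Lemma 5.1

Fix $L\ge3$. Put $a=\lfloor N/L\rfloor$ and $k_j=(L-1-j)a$. For $0\le j\le L-2$, divide $[0,T]$ into $q^{ja}$ equal intervals, called generation $j$. Define
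$$\|y\|_{(j)}=\sum_{w\text{ typical}}q^{ja\,\mathrm{wt}(w)/2}|y^w|.$$
This seminorm is submultiplicative, because factors of typical words are typical.

Let $K=e^{N^{3/2}}$. By (3.1) and scaling, w.h.p. $\|\delta_{q^{ja/2}}Y_{s,t}\|\le K$ for all $j$ and all $s\le t$ in a common interval of generation $j$. We work on this event.

Define approximations $\hat Y_I$ of $Y_I$, from the finest generation to the coarsest. Start with the ordered product of the approximations of the children of $I$, or with $0$ in generation $L-2$. Then replace each coordinate of length at most $k_j$ by the true coordinate, rounded to a multiple of $e^{-N^3}$.

In total $O(q^{N-a})$ numbers are rounded, each with at most $e^{2N^3}$ possible values. So $\hat Y_{[0,T]}$ takes $e^{o(D)}$ values.

Let $e_j$ be the largest error $\|Y_I-\hat Y_I\|_{(j)}$ in generation $j$, so that $e_{L-2}\le2K$. Measured in $\|\cdot\|_{(j)}$, the error of an interval of generation $j+1$ is at most
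$$e'=e_{j+1}\,q^{-a(\omega k_{j+1}-N^{2/3})/2}+e^{-N^3/2}.$$
By induction, $e'\le e^{-cN^2}$. Expand the product in the errors and merge adjacent true factors by Chen's identity. This gives
$$e_j\le K\big((1+Ke')^{q^a}-1\big)+e^{-N^3/2}\le e^{o(N^2)}e'.$$
Therefore
$$\log e_0\le-\frac{\omega\log q}{4}a^2(L-1)(L-2)+o(N^2)\le-\sigma_*(1-3/L)N^2+o(N^2).$$

Let $A$ be a union of boxes, one for each value of $\hat Y_{[0,T]}$. In each box the typical Lyndon coordinates are within this error bound of that value, and the $o(D)$ other coordinates lie in $[-K,K]$. Then $\log|A|\le-\sigma_*(1-3/L)DN^2+o(DN^2)$. Let $L\to\infty$ slowly. ∎

## Appendix D. Proof of Lemma 5.2

Let $G_n$ be the group at level $n$. Starting from the trivial group $G_0$, we pass from $n$ to $n'=\min(2n+1,N)$. Suppose $F_n\subset B_R$, with $R\ge1$, satisfies $|F_n\xi\setminus F_n|\le\varepsilon_n|F_n|$ for $\xi\in B_1$.

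The kernel of $G_{n'}\to G_n$ is abelian. It consists of the elements $\mathbf 1+z$, where $z$ is a Lie element with levels in $(n,n']$. The section $\varsigma=\exp\circ\log:G_n\to G_{n'}$ maps $B_r$ into $B_{2r}$, by the series for $\log$ and $\exp$.

Every element of $G_{n'}$ is uniquely $(\mathbf 1+z)\varsigma(x)$, and volume is the product measure in $(z,x)$. Let $\xi\in B_1$ have projection $\bar\xi$. Right multiplication by $\xi$ maps $(z,x)$ to $(z+v,x\bar\xi)$, where
$$\mathbf 1+v=\varsigma(x)\,\xi\,\varsigma(x\bar\xi)^{-1}.$$
For $x\in F_n$ this element lies in $B_{CR}$, so $\|\delta_{1/(CR)}v\|\le1$.

Let $F_{n'}$ consist of the pairs with $x\in F_n$ and $\|\delta_{1/(CR)}z\|\le2q^{n'}N^2$. This ball has dimension at most $2q^{n'}$. Translation by a vector of norm at most $1$ moves at most a fraction $N^{-2}$ of it outside. Hence $\varepsilon_{n'}\le\varepsilon_n+N^{-2}$.

All words of $z$ have weight at least $n+1$. So $F_{n'}\subset B_{R'}$ with $R'=CRN^{2/(n+1)}$. The number $n+1$ runs through powers of two, and there are at most $1+\log_2N$ rounds. The final radius is thus at most $N^C$, and the final defect is at most $1/N$. ∎
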